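# A short proof of Cherlin's conjecture for groups of Lie type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A permutation group $G$ on a finite set $\Omega$ is *binary* if two tuples $I,J\in\Omega^n$ lie in the same $G$-orbit whenever $(I_i,I_j)$ and $(J_i,J_j)$ do so for all $i,j$. Cherlin [Ch1] conjectured that the primitive binary groups are the natural symmetric groups, the groups of prime order, and the affine groups of anisotropic quadratic forms. Cherlin [Ch2] and Wiscons [Wi] reduced this to almost simple groups, and the alternating and sporadic socles were settled in [GS, DGS]. Gill, Liebeck and Spiga [GLSp] finished the proof with the following theorem.

**Theorem 1.1.** *Let $G$ be an almost simple group whose socle is of Lie type. If $G$ is primitive and binary on $\Omega$, then $|\Omega|\in\{5,6,8\}$ and $G=\mathrm{Sym}(\Omega)$.*

Their proof fills most of a monograph. It works through the maximal subgroups of $G$ family by family, with many computer calculations. We give a short proof that treats the point stabilizer $H$ as an unknown group.

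Our tool is the *closure* of an element $g$, the pointwise stabilizer of its fixed set. If $g\in H$, the closure lies in $H$ but is normalized by all of $C_G(g)$, and binarity forces it to contain extra elements. We use this to show that the stabilizer in the socle has no unipotent elements (§4), and then that $H$ has no four-group (§5). A counting argument finishes the proof (§6).

No new machine computation is needed. Lists of maximal subgroups are consulted only twice, both times in §5: for three small groups, and for one point about triality.

### 1.1 Earlier work

We quote the following earlier results, on which [GLSp] also relies. We use no result of [GLSp].

**Theorem 1.2.** *Let $G$ be primitive, binary and almost simple, with socle $S$.*

1. *If $S$ is alternating, $\mathrm{PSL}_2(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(2)'$, then $G=\mathrm{Sym}(\Omega)$* [GS, GHS, DGS].
2. *If $S$ is not as in (1), is symplectic or unitary, and $G\le \mathrm{P\Gamma L}(V)$ for the natural module $V$, then a point stabilizer is irreducible on $V$* [GS, Theorem B].

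Several ideas below come from elsewhere.

- Lemma 2.1 is a form of the three-element argument in [DGS] and in Gill–Guillot [GG].
- The closest earlier work is Gill–Guillot–Liebeck [GGL]. They apply that argument to involutions and root elements in simple groups of characteristic 2, and §4.1 follows their strategy while allowing outer automorphisms.
- Del Valle and Gill [dVG] use the action of $N_G(\langle g\rangle)$ on elements fixing $\mathrm{Fix}(g)$ in their work on sporadic groups.
- In §6, the parallelogram argument is modelled on [Ch2], and the counts extend Wiscons's argument for Frobenius groups, recorded in [GLSp].

## 2. Methods: closed subgroups

In this section $G$ is any binary group. For $X\subseteq G$, let $\mathrm{cl}(X)$ be the pointwise stabilizer of $\mathrm{Fix}(X)$. Pointwise stabilizers are called *closed*. Note that $N_G(X)$ normalizes $\mathrm{cl}(X)$, and that if $b\in\mathrm{cl}(a)$ is conjugate to $a$, then $\mathrm{cl}(b)=\mathrm{cl}(a)$.

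**Lemma 2.1.** *Let $a,b\in G$ and $D=\mathrm{cl}(a)\cap\mathrm{cl}(b)$.*

1. *If $D=1$, then $a,b\in\mathrm{cl}(ab)$.*
2. *If $a,b$ are commuting $r$-elements, with $r$ prime, then $a\in\mathrm{cl}(ab)$ or $r$ divides $|D|$. In the second case every $r$-subgroup of $C_G(a,b)$ centralizes an element of order $r$ in $D$.*

*Proof.* Let $I$ list $\mathrm{Fix}(a)$, $\mathrm{Fix}(b)$ and $\mathrm{Fix}(ab)$ in turn. Obtain $J$ by applying $a$ to the third part. Each pair of entries of $I$ is sent to the corresponding pair of $J$ by $1$, $a$ or $b^{-1}$. So some $g\in D$ agrees with $a$ on $\mathrm{Fix}(ab)$, which gives (1).

In (2), if $a\notin\mathrm{cl}(ab)$ then $g$ induces a nontrivial $r$-element on $\mathrm{Fix}(ab)$. Any $r$-subgroup of $C_G(a,b)$ normalizes $D$, and hence normalizes a Sylow $r$-subgroup of $D$. ∎

In particular, if $a,b,ab$ are conjugate involutions, then $|D|$ is even.

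An *atom* is a minimal nontrivial closed subgroup. It is the closure of each of its nontrivial elements, and distinct atoms intersect trivially.

**Lemma 2.2.** *If an element $k\ne1$ of odd order in an atom $K$ normalizes an abelian subgroup $Y$, then $[Y,k]\le K$.*

*Proof.* For $y\in Y$, the product $kk^y$ lies in $k^2[Y,k^2]$, which is the set of $Y$-conjugates of $k^2$. So its closure is an atom. If $K^y\ne K$, then Lemma 2.1(1) puts both $K$ and $K^y$ in that atom, which is absurd. Hence $Y$ normalizes $K$. ∎

**Lemma 2.3.** *Let $G$ be primitive and $\mathcal C$ a normal subset of $G$. If $\mathcal C\cap G_\alpha\not\subseteq\{1\}$, then $\mathcal C\cap G_\alpha$ fixes only $\alpha$.*

*Proof.* If it also fixes $x\neq\alpha$, then it equals $\mathcal C\cap G_x$. It is then normalized by $\langle G_\alpha,G_x\rangle=G$, and so acts trivially. ∎

## 3. Preliminary results for groups of Lie type

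From now on $G$ is a counterexample to Theorem 1.1, with socle $S$ defined over $\mathbb F_q$ in characteristic $p$, and $H=G_\alpha$. The only alternating groups of Lie type have degree 5, 6 or 8. So $S$ is not isomorphic to any group in Theorem 1.2(1). We regard $\mathrm{PSp}_4(3)$ as $\mathrm{PSU}_4(2)$, and $G_2(2)'$ as $\mathrm{PSU}_3(3)$.

A *root element* is a nontrivial element of the centre of a long root subgroup, or a 2-central involution in ${}^2F_4(q)$. In $\mathrm{Sp}_n(2^a)$, $F_4(2^a)$ and $G_2(3^a)$ we also admit short root elements.

We use the following standard facts. For (L1)–(L3) see [GLS, §§2.5, 2.6, 3.1, 4.7, 4.9 and Table 4.5.1], and for (L4) see [St].

**(L1)** If $Q$ is the unipotent radical of a proper parabolic subgroup, then $C_{\mathrm{Aut}(S)}(Q)=Z(Q)$. Every proper subgroup of $S$ containing a Sylow $p$-subgroup lies in a proper parabolic subgroup.

**(L2)** An automorphism of prime order outside $\mathrm{Inndiag}(S)$ is either a graph automorphism, which occurs only in types $A$, $D$, $E_6$, or a field or graph-field automorphism. One of the latter kinds centralizes no long root subgroup.

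**(L3)** Let $p$ be odd, let $z\in\mathrm{Aut}(S)$ be an involution, and put $X_z=O^{p'}(C_S(z))$. Then $X_z$ is a nontrivial central product of groups of Lie type in characteristic $p$, which are quasisimple if $q>3$. If an involution $t\ne z$ commutes with $z$ and centralizes $X_z$, then $S\cong\mathrm P\Omega^\epsilon_n(q)$ with $n\ge5$, the element $z$ acts as $-1$ on a 2-space, and $t$ is a reflection with centre in that 2-space.

**(L4)** Write $\mathrm{Inndiag}(S)=\mathbf G^\sigma$, with $\mathbf G$ an adjoint simple algebraic group. Let $Y\le S$ be an abelian $p'$-group and $\mathbf C=C_{\mathbf G}(Y)$. Then $\mathbf C^\circ$ is reductive, so it is a torus if $p\nmid|C_S(Y)|$. If $Y$ is an $r$-group, so is $\mathbf C/\mathbf C^\circ$. If $Y$ is cyclic, then $\mathbf C/\mathbf C^\circ$ embeds in the fundamental group, whose odd part is cyclic.

## 4. Unipotent elements

This section is devoted to the following result.

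**Proposition 4.1.** *If $p$ is odd, then $p\nmid|H|$. If $p=2$, then $|H\cap S|$ is odd.*

Suppose not. Consider the closed subgroups $A$ that are minimal subject to $p\mid |A|$ if $p$ is odd, or subject to $2\mid |A\cap S|$ if $p=2$. Each of them fixes a point. Call an element of order $p$ in such an $A$ (in $A\cap S$ if $p=2$) *minimal*; its closure is $A$. We show that some root element is minimal (§§4.1, 4.2), and then that none is (§4.3).

For $p=2$, call a four-group $E\le S$ *good* if some 2-subgroup of $C_S(E)$ is centralized by no involution of $G\setminus S$. Lemma 2.1(2) and minimality give the next lemma at once.

**Lemma 4.2.** *Let $a$ be minimal and let $b\ne a^{-1}$ be an element of order $p$ commuting with $a$. If $p=2$, assume that $\langle a,b\rangle$ is a good four-group. Then:*

1. *$a\in\mathrm{cl}(b)$ or $a\in\mathrm{cl}(ab)$;*
2. *if $b$ is minimal, then $a,b\in\mathrm{cl}(ab)$;*
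3. *if $b$ and $ab$ are minimal, then $\mathrm{cl}(a)=\mathrm{cl}(b)=\mathrm{cl}(ab)$.*

### 4.1 Case $p=2$

A four-group $E\le S$ is good in each of the following situations.

- **(a)** $E$ lies in the centre of a unipotent radical. This follows from (L1).
- **(b)** $S$ is not of type $A^\pm$, $D^\pm$ or $E_6^\pm$. This follows from (L2).
- **(c)** $S=E_6^\pm(q)$ and $E$ lies in the Siegel radical $R$ of a subsystem subgroup $\mathrm{SL}_6^\pm(q)$.

To see (c), take the radical $Q$ of order $q^{18+9+2}$ with Levi factor of type $A_2A_1A_2$. Its middle layer is a conjugate of $R$, and $[Q,R]$ has order $q^2$. So $|C_Q(E)|\ge q^{25}$, whereas the centralizer of a graph involution has 2-part $q^{24}$.

**Lemma 4.3.** *If $p=2$, some root element is minimal.*

*Proof.* Let $z$ be minimal and $A=\mathrm{cl}(z)$.

*A matrix calculation.* Identify the Siegel radical of a subgroup $\mathrm{Sp}_{2m}(q)$ with the additive group $\mathcal S_m$ of symmetric matrices, viewed as bilinear forms. Two such matrices are congruent if they have the same rank and both or neither is alternating. Suppose that $z\in\mathcal S_m$ and that Lemma 4.2 is available there. Then:

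$$\text{if } y\in A \text{ and } y',\ y+y' \text{ are congruent to } y,\text{ then } y'\in A.\tag{4.1}$$

Suppose $z$ has rank $k\ge3$; we may work inside $\mathcal S_k$. Write $z$ as the trace of a nondegenerate form $B$. Here $B(x,y)=xy$ on $\mathbb F_{q^k}$ or, if $z$ is alternating, $B$ is alternating on $\mathbb F_{q^{k/2}}^2$. Choose a scalar $\lambda\notin\mathbb F_q$ and put $z'=\mathrm{Tr}(\lambda B)$. Then $z'$ and $z+z'$ are congruent to $z$.

Let $g$ be an $\mathbb F_q$-transvection preserving $z$. It does not commute with $\lambda$, which has no eigenvector. So (4.1) shows that $A$ contains the nonzero matrix $z'+z'^g$. This has rank at most 2, and it is alternating if $z$ is.

Next let $y=\mathrm{diag}(1,1)\in A$.

- If $q>2$, take $\lambda\neq0,1$. Then $A$ contains $\mathrm{diag}(\lambda,\lambda)$ and $\mathrm{diag}(\lambda+1,\lambda)$, whose sum has rank 1.
- If $q=2$ and $m\ge3$, the seven rank 1 matrices in $\mathcal S_3$ have sum zero. By (4.1), $A$ contains the sum of any two of them. So it contains the sum of any six, which is the seventh.

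*Linear, unitary and symplectic groups.* Every involution is conjugate into $\mathcal S_{\lfloor n/2\rfloor}$, and (a) applies. In symplectic groups, alternating matrices of rank 2 are short root elements. In the other groups they are conjugate to $\mathrm{diag}(1,1)$. So the calculation gives a root element, except in three groups.

In $\mathrm{PSU}_4(2)$ and $\mathrm{PSU}_5(2)$, replace the seven matrices by the five Hermitian $2\times2$ matrices of rank 1. In $\mathrm{SL}_5(2)$, use the $2\times3$ matrices $y=(I\,|\,0)$ and $y'=(\omega\,|\,0),(\omega\,|\,c)$, where $\omega^2+\omega=I$ and $c\neq0$.

*Exceptional groups.* We use the involution classes found in [AS], together with (b) and (c).

In $F_4(q)$ every class meets $\mathrm{Sp}_8(q)$. In $E_6^\pm$, $E_7$ and $E_8$ every class meets a Levi subgroup $\mathrm{SL}_6^\pm(q)$ or $\mathrm{SL}_8(q)$, except for $4A_1$ in $E_7$. The calculation applies in these subgroups.

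In the excepted class, $z=z_1z_2\in \mathrm{SL}_3(q)\circ\mathrm{SL}_6(q)$, with $z_1$ a transvection and $z_2$ of rank 3. Each $z_i$ lies in a four-group $\langle z_i,y_i\rangle$ of conjugate involutions of its factor. By Lemma 4.2, $A$ contains $y_1y_2$ and $z_1y_1y_2$, and hence $z_1$.

In $G_2(q)$, ${}^3D_4(q)$ and ${}^2F_4(q)$ there are two classes. Let $Z$ be the centre of a Sylow 2-subgroup. If $z$ is not 2-central, a conjugate of it lies in an elementary abelian group $Y>Z$ with $|Y:Z|\ge4$ and $Y\setminus Z\subseteq z^S$. Lemma 4.2 then shows that $Z$ consists of minimal elements.

*Orthogonal groups $\Omega_n^\pm(q)$ with $n\geq8$.* For a singular vector $e$, let $Q_e\cong W=e^\perp/e$ be the corresponding abelian radical. We first show that $A\cap Q_e\ne1$ for some $e$.

Suppose that $C_A(z)$ contains a graph involution $t$. We may choose the natural module $V$ so that $t\in \mathrm O(V)$. Put $N=z-1$. The form $B(Nu,Nv)=(u,Nv)$ on $\mathrm{im}\,N$ is nondegenerate, $\dim\mathrm{im}\,N$ is even, and $B(x,x)$ is the quadratic form.

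If $\mathrm{im}\,N$ is totally singular, take any nonzero $e\in\mathrm{im}\,N$ fixed by $t$. Otherwise its singular vectors form a hyperplane, and we let $e$ span the $B$-radical of that hyperplane. In both cases $t$ fixes $e$ and $[W,z]$ is totally singular.

If $t$ centralized $C_W(z)$, then $[W,t]\le[W,z]$ would be totally singular, and $t$ would have Dickson invariant 0. So $1\ne[C_{Q_e}(z),t]\le A\cap Q_e$.

Suppose instead that $C_A(z)$ contains no graph involution. By (L2) and Lemma 2.1(2), the conclusions of Lemma 4.2 hold for $a=z$ and every four-group of $S$ containing $z$. Now either $z$ fixes a nonsingular vector, and so lies in the Siegel radical of a subgroup $\mathrm{Sp}_{n-2}(q)$, or $z$ is an alternating matrix in the radical of a maximal totally singular subspace. The first part of the calculation gives an element of $A$ of rank at most 2. Such an element lies in some $Q_e$.

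Finally, let $0\neq w\in A\cap Q_e$. If $w$ is singular, it is a root element. The nonsingular vectors of $W$ are all conjugate in $S$. So if $w$ is nonsingular, (a) and Lemma 4.2 show that $A$ contains every anisotropic 2-space through $w$. Two such spaces span a 3-space, which contains a singular vector. ∎

### 4.2 Case $p$ odd

**Lemma 4.4.** *If $p$ is odd, some root element is minimal.*

*Proof.* Suppose not. Let $a\in H$ be minimal and $A=\mathrm{cl}(a)$. We use the following observation:

$$\text{if } a \text{ acts nontrivially on an abelian } p\text{-subgroup } Y,\text{ then } A\cap[Y,a]\ne1.\tag{4.2}$$

Indeed, choose $y\in Y$ such that $c=[a,y]\neq1$ commutes with $a$. The conjugates $ac$ and $ac^{-1}$ of $a$ have product $a^2$, so $c\in A$ by Lemma 4.2.

Let $a$ normalize the Sylow $p$-subgroup $U$ of $S$.

Suppose that $S=G_2(3^f)$. Applying (4.2) to the self-centralizing abelian subgroup $Z_2(U)$, and then to a subgroup $\langle u,Z(U)\rangle$, we may take $a\in Z(U)$. So $a=sl$, with $s$ a short and $l$ a long root element. Choose a long root element $l'$ centralizing $s$ such that $l,l'$ span a natural module for a subgroup $\mathrm{SL}_2(q)$ centralizing $s$. Then $sl$, $sl'$ and $s^2ll'$ are conjugate. So $A$ contains the root element $l^{-1}l'$, a contradiction.

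In all other groups, $Z=Z(U)$ consists of long root elements, and $Q=O_p(N_S(Z))$ is special. The commutator makes $W=Q/Z$ a symplectic $\mathbb F_q$-space.

By (4.2), $a$ centralizes $Z$. Also no minimal element lies in $Q$, as one sees by taking $Y=\langle u,Z\rangle$ with $u\in Q$. So $a$ acts linearly and nontrivially on $W$; put $N=a-1$.

No $w\in W$ satisfies $N^2w=0\ne Nw$ and $(w,Nw)=0$. Otherwise (4.2) would apply to the preimage of $\langle w,Nw\rangle$ in $Q$. Since $\mathrm{im}\,N=(\ker N)^\perp$, it follows that

$$N^2=0,\ \text{ and } (w,Nw) \text{ is an anisotropic form on } W/\ker N.\tag{4.3}$$

In particular $\dim NW\le2$.

For linear groups (4.3) fails, because $W$ is a sum of two invariant totally isotropic subspaces. It also fails for the groups in the table. The last row gives the least value of $\dim NW$ for a nontrivial unipotent element of the Levi factor; a triality element has $N^2\neq0$.

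| $S$ | $\Omega_n$, $n\ge7$ | $G_2$ | ${}^3D_4$ | $F_4$ | $E_6^\pm$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $\dim W$ | $2(n-4)$ | 4 | 8 | 14 | 20 | 32 | 56 |
| $\min\dim NW$ | $\min(n-4,4)$ | 3 | 4 | 5 | 6 | 8 | 12 |

So $S$ is symplectic or unitary, with natural module $V$. Let $R$ be the radical of the stabilizer of an $a$-invariant maximal totally isotropic subspace. Applying (4.2) to $Z(R)$, or to some $\langle u,Z(R)\rangle$, we may take $a\in Z(R)$. Then $a$ is given by a nondegenerate symmetric or Hermitian form $B$ on $[V,a]$, of dimension $k\ge2$.

If $k\ge3$, choose a $B$-anisotropic vector $e$ whose $B$-complement is isotropic. Then (4.3) fails for the root subgroup with centre $e$. If $k=2$ and $B$ has an isotropic vector $e$, then $a$ lies in the corresponding group $Q$. So $S$ is symplectic, and $a$ is an anisotropic binary form. All such forms are conjugate.

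Suppose $q>3$. In the space of binary forms, choose a 2-space through $a$ containing no form of rank 1. Exactly $(q+1)/2\ge3$ of its 1-spaces are anisotropic. By Lemma 4.2 the whole 2-space lies in $A$. But it contains isotropic forms of rank 2, which we have just excluded.

This leaves $S=\mathrm{PSp}_n(3)$ with $n\ge6$. By Theorem 1.2(2), $H$ is irreducible, so $O_3(H)=1$. Write $-1_j$ for an involution of $\mathrm{Sp}_n(3)$ whose $(-1)$-eigenspace has dimension $j$. We claim that $H$ contains some $-1_4$.

By the Baer–Suzuki theorem, two $H$-conjugates of $a$ generate a group that is not a 3-group. Since they act quadratically, this group has even order [Go, Theorem 3.8.1]. So it contains some $-1_4$ or some $y=-1_2$.

In the second case, if $yy'$ has even order for some $y'\in y^H$, then $\langle y,y'\rangle$ contains a $-1_4$. Otherwise each $yy'$ has odd order. Its eigenvalues other than 1 would be $\lambda^{\pm1}$, each with multiplicity 2, forcing $\lambda+\lambda^{-1}\in\mathbb F_3$ and $\lambda^4=1$. So each $yy'$ is a 3-element. By the $Z^*$-theorem and coprime action, $[H,y]$ is then a 3-group. Thus $y\in Z(H)$, contrary to irreducibility. The claim follows.

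Take orthogonal hyperbolic 2-spaces $\Pi_1,\Pi_2,\Pi_3$, and let $z_{i}$ be $-1$ on $\Pi_1\perp\Pi_i$ and $1$ on its complement, for $i=2,3$. Then $z_2,z_3,z_2z_3$ are conjugate. So $\mathrm{cl}(z_2)\cap\mathrm{cl}(z_3)$ contains an involution $t$ commuting with $z_2$ and $z_3$. The components of $C_S(z_2)$ and $C_S(z_3)$ generate $S$. Hence $t$ fails to centralize one of them, and that component lies in $\mathrm{cl}(z_2)$ or $\mathrm{cl}(z_3)$.

So some transvection $v$ has a fixed point, and we may take $v\in H\cap Z$. By (L1), $\mathrm{cl}(v)$ normalizes $Z$ and $Q$. If $\mathrm{cl}(v)\not\le Z$, then $\mathrm{cl}(v)\ge Q$, because $C_S(v)$ is irreducible on $Q/Z$. Being irreducible, $H$ would then contain two opposite conjugates of $Q$, and these generate $S$. So $\mathrm{cl}(v)=Z$ and $v$ is minimal, a contradiction. ∎

### 4.3 Root elements

**Lemma 4.5.** *No root element is minimal.*

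*Proof.* Let $v\in H$ be a minimal root element.

Suppose that $S$ is neither symplectic nor unitary, or that $v$ is a short root element of $\mathrm{Sp}_n(q)$ with $n\geq6$. Then $v$ lies in a *line*, that is, an elementary abelian group of order $q^2$ whose nontrivial elements are conjugate root elements. For $p=2$, four-groups in lines are good by (a) or (b). By Lemma 4.2, collinear root elements have the same closure. The collinearity graph is connected, so $S\le\mathrm{cl}(v)$, a contradiction.

After twisting by a graph automorphism of $\mathrm{Sp}_4(2^f)$ if necessary, we may therefore assume that $v$ is a symplectic or unitary transvection. Let $Z_e$ be the group of transvections with centre $e$, and let $\mathcal X$ be the set of isotropic points $e$ with $Z_e\le H$.

For a totally isotropic 2-space $\ell$, identify $\langle Z_e:e\subset\ell\rangle$ with a group of symmetric or Hermitian $2\times2$ matrices, written additively. Let $c^2$ denote the rank 1 matrix defined by a vector $c$.

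*Step 1: $\mathcal X\ne\emptyset$.* If all transvections are minimal, this follows from Lemma 4.2. Otherwise $S$ is symplectic, $q$ is odd, and after scaling the form the minimal transvections are the elements $c^2$. By Theorem 1.2(2), the centres of those in $H$ span $V$.

Two of these transvections generate a group containing $-1$ on a hyperbolic 2-space $\Pi$. A centre outside $\Pi$ is orthogonal either to $\Pi$ or to its own, distinct, image under this involution. So $H$ contains commuting elements $a^2,b^2$ with $a,b$ independent.

Put $x=a+b$ and $y=a-b$. Then $xy=a^2-b^2\in H$, and for all $\lambda\neq0$,
$$4xy=(\lambda x+\lambda^{-1}y)^2-(\lambda x-\lambda^{-1}y)^2.$$
By Lemma 4.2(2), $H$ contains $(\lambda x+\lambda^{-1}y)^2$. Hence it contains $(\lambda x)^2+(\lambda^{-1}y)^2$, and so $(\lambda x)^2$. Squares generate $\mathbb F_q$ additively, so $Z_x\le H$.

*Step 2: if $a,b\in\mathcal X$ are distinct, then every isotropic point of $\ell=\langle a,b\rangle$ lies in $\mathcal X$.* If $\ell$ is hyperbolic, this holds because $\langle Z_a,Z_b\rangle=\mathrm{SL}_2(q)$. Let $\ell$ be totally isotropic. After scaling $a$ and $b$, it is enough to treat the point $a+b$.

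If $q>2$, choose $\theta\in\mathbb F_q\setminus\{0,1\}$, with $\theta=-1$ when $q$ is odd. Then
$$\mu\theta(a+b)^2-\mu(a+\theta b)^2\in Z_aZ_b\le H.$$
Both terms are minimal when $\mu$ is a nonzero square, so Lemma 4.2(2) gives $Z_{a+b}\le H$.

If $q=2$ and $S$ is unitary, the five transvections $v_1,\dots,v_5$ with centres on $\ell$ have product 1, and $S$ permutes them 3-transitively. By Lemma 4.2(1), $v_5$ lies in $\mathrm{cl}(v_1v_2)$ or in $\mathrm{cl}(v_3v_4)$. By symmetry it lies in both, as required.

If $S=\mathrm{Sp}_n(2)$, so that $n\geq 6$, put $e=a+b$. The radical $Q_e$ is abelian, with $Q_e/Z_e\cong e^\perp/e$, and it contains $z=a^2+b^2$. Choose $a'\in e^\perp$ with $(a,a')=1$, and put $z'=a'^2+(a'+e)^2$. Then $z,z',zz'$ are conjugate in $N_S(Q_e)$.

By Lemma 2.1(2) and (L1), some $y\neq1$ lies in $Q_e\cap\mathrm{cl}(z)\cap\mathrm{cl}(z')$. By symmetry we may assume $y\ne z$. The radical $Q_\ell$ centralizes $z$, so it normalizes $\mathrm{cl}(z)$. Taking commutators of $y$ with $Q_\ell$ at most twice, we move it first into the preimage of $a^\perp/e$, and then into $\{e^2,\,z+e^2\}$. So $e^2\in\mathrm{cl}(z)\le H$.

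*Step 3: $\mathcal X$ consists of all isotropic points in its span.* This is clear in the symplectic case. In the unitary case, add spanning points one at a time. Let $Y$ be a subspace spanned by points of $\mathcal X$, with all its isotropic points in $\mathcal X$, and let $d\in\mathcal X\setminus Y$. A nonisotropic vector of $Y$ lies in a hyperbolic 2-space of $Y$. So by Step 2 it suffices to treat the case where $Y$ is a hyperbolic 2-space.

If $Y+d$ is degenerate, its isotropic points form a cone, and Step 2 gives first the vertex and then the whole cone. If it is nondegenerate, Step 2 gives at least $q^2+q+1$ points of $\mathcal X$ in $Y+d$. An isotropic point outside $\mathcal X$ would lie on $q^2$ secants, each meeting $\mathcal X$ at most once. This is impossible.

*Step 4.* The span $Y$ of $\mathcal X$ is a proper subspace, since $S\not\le H$. By Theorem 1.2(2), $S=\mathrm{Sp}_4(q)$ with $q\ge4$ even, and $G$ interchanges long and short root elements.

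If $Y$ is a hyperbolic 2-space, then $\mathrm{Sp}(Y)$ and a short root $\mathrm{SL}_2(q)$ are both normal in $H\cap S$, so they commute. But $C_S(\mathrm{Sp}(Y))=\mathrm{Sp}(Y^\perp)$ contains no short root element. Hence $Y$ is degenerate and $O_2(H)\ne1$. By the Borel–Tits theorem, $\Omega$ is the set of chambers of the building.

Now $v$ fixes $(q+1)^2$ chambers, and $\mathrm{cl}(v)$ is the root subgroup containing $v$. Let $x$ be a chamber moved by $v$. At least $2q^4-(q+1)^2(q^2+1)>(q+1)^2$ chambers are opposite to both $x$ and $x^v$. By binarity, some element maps $x$ to $x^v$ and fixes all of these chambers, together with $\mathrm{Fix}(v)$. It is a nontrivial element of $\mathrm{cl}(v)$ with too many fixed points. ∎

Proposition 4.1 follows from Lemmas 4.3–4.5.

## 5. Four-groups

**Proposition 5.1.** *The group $H$ contains no four-group.*

*Proof.* Suppose that it does. By Lemma 2.1(2), there are distinct commuting involutions $z,t\in H$ with $t\in\mathrm{cl}(z)$. For any such pair,
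$$[C_S(z),t]\le H\cap S \text{ has order prime to } p.\tag{5.1}$$

**Case $p=2$.** By (5.1), $t$ centralizes a Sylow 2-subgroup of $C_S(z)$. Also $\langle z,t\rangle$ embeds in $\mathrm{Out}(S)$, so exactly one of its involutions is a graph automorphism. If that involution is $z$, then $C_S(z)$ contains a long root subgroup, contradicting (L2) for $t$. Otherwise $t$ induces a graph automorphism on $O^{2'}(C_S(z))$, and so centralizes none of its Sylow 2-subgroups.

**Case $q>3$ odd.** By (5.1), $t$ centralizes $X_z$. So (L3) shows that $S$ is orthogonal of dimension $n\ge5$ and that $H$ contains a reflection. Let $W\le \mathrm O(V)$ be generated by the reflections whose images lie in $H$. This is a $p'$-group.

The centres of these reflections span $V$. Indeed, their span is invariant under $H\cap \mathrm{P\Gamma O}(V)$, and a core-free maximal subgroup $H$ for which this intersection is reducible has order divisible by $p$. This is clear unless $G$ involves triality, in which case it follows from the list in [Kl].

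So $W$ lifts to a complex reflection group of rank $n$ whose irreducible constituents are self-dual, that is, to a finite Coxeter group. Its diagram is a forest on at least five vertices. Hence $H$ contains three mutually orthogonal reflections $r_1,r_2,r_3$.

By (5.1) and (L3), $r_1$ is the only involution of $\mathrm{cl}(r_1)$ that commutes with $r_1$. So Lemma 2.1(2) puts $r_1$ in $\mathrm{cl}(r_2r_3)$ or in $\mathrm{cl}(r_1r_2r_3)$. But $r_1$ acts nontrivially on the factor $\Omega_{n-2}(q)$ of the first centralizer and on the factor $\Omega_3(q)$ of the second. This contradicts (5.1).

**Case $q=3$.** If $S$ is $\mathrm{PSL}_3(3)$, $\mathrm{PSU}_3(3)$ or $\mathrm{PSU}_4(3)$, every core-free maximal subgroup of $G$ has order divisible by 3 [At]. We exclude these groups, and claim that $H$ contains an orthogonal or unitary reflection in dimension $n\ge5$.

By (L3), this holds if $t$ centralizes $X_z$. Otherwise, by (5.1), $t$ centralizes the nonsolvable factors of $X_z$ and induces a nontrivial inner automorphism on a solvable factor $J$, with $O_2(J)\le H$. By [GLS, Table 4.5.1], the possibilities are as follows.

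- $J=\Omega_3(3)$ in an orthogonal group, and $z$ is $-1$ on the corresponding 3-space. Then $\langle z,O_2(J)\rangle$ contains a reflection.
- $J=\mathrm{SL}_2(3)$ in a symplectic or unitary group, and $z$ is $-1$ on the corresponding 2-space. Then $t$ can be taken to be trivial on the complement. In the symplectic case this forces $t=z$, and in the unitary case $t$ is a reflection.
- $J=\mathrm{SL}_2(3)$ lies in a subsystem subgroup $\mathrm{SL}_3(3)$. Then $O_2(J)=Q_8$ acts transitively on the nontrivial elements of a subgroup $Y\cong3^2$, and $Y\cap H=1$. So $YQ_8$ is 2-transitive on $\alpha^Y$. By binarity the setwise stabilizer of $\alpha^Y$ induces $\mathrm{Sym}(9)$, and so 3 divides $|H|$.

The claim follows. As $3\nmid|H|$, the group $G$ does not involve triality and $H$ is irreducible. The reflections in $H$ generate a $3'$-group, which lifts to a complex reflection group. By the Shephard–Todd classification, its irreducible components have rank at most 2.

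So $H$ is the stabilizer of an orthogonal decomposition of $V$ into similar subspaces of dimension at most 2. As $n\ge5$, three of them are isometric. Hence $H$ contains an element of order 3 permuting them, a contradiction. ∎

## 6. Stabilizers without four-groups

We now know that $p\nmid|H\cap S|$ and that $H$ has no four-group. The following consequences will be used freely.

- The involutions of any subgroup of $H$ are conjugate in that subgroup.
- An involution of $H$ that normalizes a subgroup of $H$ of even order lies in that subgroup.
- If $z\in H$ is an involution, then $p$ divides $|C_S(z)|$, so $C_G(z)\not\le H$. Hence $z\notin Z(H)$, and $z$ fixes at least two points.
- By the Brauer–Suzuki theorem, $H=O(H)C_H(z)$.

As in any almost simple primitive group, $H\cap S\ne1$. By the above and the Feit–Thompson theorem, $H$ has a normal elementary abelian $r$-subgroup $1\ne V_0\le S$ with $r$ odd. By maximality, $H=N_G(V_0)$. Put $H_0=H\cap\mathrm{Inndiag}(S)$.

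**Lemma 6.1.** *Every nontrivial closed subgroup has even order.*

*Proof.* Suppose that there are atoms of odd order. We first find an abelian subgroup of $H$ that meets every such atom $K\le H$ nontrivially.

An element $k\in K$ of prime order lies in $H_0$. Otherwise it acts nontrivially on an abelian unipotent subgroup, contrary to Lemma 2.2 and Proposition 4.1. For a field or graph-field automorphism, take a long root subgroup. For either class of triality automorphisms, take the product of three commuting root subgroups that it permutes.

By (L4), $T=H_0\cap C_{\mathbf G}(V_0)^\circ$ is abelian, and $D=C_{H_0}(V_0T)$ is nilpotent. By Lemma 2.2, either $k\in D$ or $1\ne[V_0T,k]\le K$. So $K\cap D\ne1$. In the same way, $K$ meets a self-centralizing abelian normal subgroup of $D$, which we choose once for all $K$.

Consequently each odd-order atom in a point stabilizer contains an element $k\neq1$ that normalizes all the odd-order atoms in that stabilizer.

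Choose a two-point stabilizer containing as many odd-order atoms as possible. Let $\Sigma$ be the set of these atoms, and let $\Lambda$ be their common fixed set, so $|\Lambda|\geq2$. By Lemma 2.3, each $w\in\Lambda$ is fixed by an odd-order atom $K_w\notin\Sigma$. Choose $k_w\in K_w$ as above. It preserves $\Lambda$, and by the choice of $\Sigma$ it fixes no other point of $\Lambda$.

Fix $x\in\Lambda$. The images of $x$ under the elements $k_w^{\pm1}$, for $w\in\Lambda\setminus\{x\}$, are distinct points of $\Lambda\setminus\{x\}$. Indeed, by Lemma 2.1(1), a product of nontrivial elements of two distinct atoms fixes only points fixed by both. Thus $2(|\Lambda|-1)\le|\Lambda|-1$, a contradiction. ∎

In particular $H$ contains an involution $z$.

**Lemma 6.2.** *There is an abelian normal subgroup $V$ of $H$, of odd order, with $[V,z]\ne1$.*

*Proof.* Suppose not. The normal subgroup $O=[O(H),z]=[O,z]$ is nontrivial and centralizes every such $V$. It suffices to prove that $O$ is abelian.

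Let $V\le S$ be a nontrivial abelian normal subgroup of $H$ of odd order, and let $1\neq v\in V$. Every involution of $H$ centralizes $v$, and so lies in $\mathrm{cl}(v)$ by Lemma 6.1. By Lemma 2.3, $v$ fixes only $\alpha$, so $C_G(v)\le H$. By (L4), $\mathbf T_v=C_{\mathbf G}(v)^\circ$ is a torus, and $O_0=O\cap H_0$ is cyclic modulo $O_0\cap\mathbf T_v$. In particular $O_0'$ is abelian and lies in $\mathbf T_v$.

If $O_0'\neq1$, repeat this with $V=O_0'$. Then $\mathbf T_v=C_{\mathbf G}(V)^\circ$. So $O_0\cap\mathbf T_v$ is an abelian normal subgroup of $H$, and is central in $O$. This makes $O_0$ abelian after all.

Thus $O_0$ is abelian, and hence central in $O$. Finally, $O/O_0$ lies in the derived group of $\mathrm{Aut}(S)/\mathrm{Inndiag}(S)$, which has order at most 3. So $O$ is abelian. ∎

**Lemma 6.3.** *Every two-point stabilizer has order at most 2.*

*Proof.* Take $V$ as in Lemma 6.2. We first show that each nontrivial element of $V$ fixes only $\alpha$.

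For an involution $s\in H$, put $A_s=\mathrm{cl}([V,s])$. These subgroups are conjugate in $H$, they are normalized by $V$, and $s\in A_s$. By Lemma 6.1, every nontrivial closed subgroup of $H$ normalized by $V$ contains some $A_s$. So any two of them are equal or intersect trivially.

Suppose that $A_s\cap A_t=1$, and take $1\ne u\in[V,s]$. Lemma 2.1(1), applied to $u^t=u\,[u,t]$, gives $u\in\mathrm{cl}(u^t)=A_s^t$. So $t$ normalizes $A_s$ and lies in it, a contradiction.

Hence all the $A_s$ coincide, and they contain every involution of $H$. For $1\neq v\in V$, the group $\mathrm{cl}(v)$ contains some $A_s$. So $v$ fixes only $\alpha$, by Lemma 2.3.

Now let $L=G_{\alpha x}$ with $x\ne\alpha$. Identify $x^V$ with $V$, written additively, so that $x=0$ and $L$ acts by conjugation. Suppose $|L|>2$. Then $L$ has an element $l\neq1$ of odd order or of order 4. Choose an involution $s\in L$, with $s=l^2$ in the second case, and take $0\ne u\in[V,s]$.

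The involutions of $L$ stabilizing $\{\pm u\}$ are conjugate in that stabilizer, so they all invert $u$. Hence the closed subgroup $C_L(u)$ has odd order, and is trivial by Lemma 6.1.

The map $1+l$ is invertible on $V$ if $l$ has odd order, and on $[V,s]$ if $l^2=s$. So $u=v+v^l$ for some $v$. The tuples
$$(\alpha,0,u,v)\quad\text{and}\quad(\alpha,0,u,v^l)$$
have equivalent pairs: for the last two entries, use $l^{-1}$ together with translations. By binarity, some element of $C_L(u)=1$ maps $v$ to $v^l$. So $v=v^l$ and $l\in C_L(u)$, a contradiction. ∎

**Proof of Theorem 1.1.** Let $n=|\Omega|$, let $c$ be the number of involutions in $H$, and let $f=|\mathrm{Fix}(z)|\ge2$. By Lemma 6.3, every nontrivial element with two fixed points is conjugate to $z$. For $x\ne y$, put
$$E(x,y)=\{w: y\in x^{G_w}\}.$$
By binarity, some element maps $x$ to $y$ and fixes $E(x,y)$ pointwise. So $|E(x,y)|\le f$.

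Fix $x$, and let $\Delta$ be the set of points $w$ with $G_{xw}=1$. Take $w\in\Delta$ and $g\in G_w$ with $g^2\ne1$; there are at least two choices for $g$. It is the only element of $G_w$ mapping $x$ to $y=x^g$, so $E(x,y)=\{w\}$. Therefore $G_{xy}\le G_{xw}=1$. Thus $y$ lies in $\Delta$ and determines the pair $(w,g)$. This gives $2|\Delta|\le|\Delta|$, so $\Delta=\emptyset$.

Hence every two-point stabilizer has order 2, every nontrivial subdegree equals $k=|H|/2$, and
$$n-1=c(f-1),\qquad c\le k.$$
Counting the pairs $(y,w)$ with $w\in E(x,y)$ gives $(n-1)(k-1)\le(n-1)f$. So $f\ge k-1$.

Let $t$ be a conjugate of $z$ that moves $x$, and let $G_{x,x^t}=\langle s\rangle$. Then $s$ commutes with $t$, so $\mathrm{Fix}(s)\cap\mathrm{Fix}(t)=\emptyset$ by Proposition 5.1. On the other hand, each $w\in\mathrm{Fix}(t)$ is fixed by an involution of $G_x$. Distinct points $w$ give distinct involutions, by Lemma 6.3. Thus $f\le c-1$, and so
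$$c=k=f+1,\qquad n=f^2,\qquad |G|=2f^2(f+1),\qquad |C_G(t)|=2f.$$

Moreover, $s$ is the only involution of $G_x$ whose fixed set misses $\mathrm{Fix}(t)$. So there are $f$ conjugates of $t$, including $t$ itself, whose fixed sets partition $\Omega$, and they commute with one another. Their products with $t$ are $f$ further elements of $C_G(t)$, since these are trivial or, by Lemma 2.1(1), fixed-point-free. Hence $C_G(t)$ is an elementary abelian 2-group, and $f$ is a power of 2.

Finally, $c=k$ means that $|C_H(z)|=2$. So $H$ has an abelian subgroup of order $f+1$ and index 2, which contains $V_0$. The $S$-class of a nontrivial element of $V_0$ therefore has size dividing $2f^2$, a prime power. By Burnside's theorem this is impossible in the simple group $S$. ∎
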